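\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}

\begin{document}

\title{Rescaling anomaly of a general gauge theory beyond one loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define the anomaly under a rescaling of the fields to all orders, as a ratio of on-shell matrix elements, and compute its scheme independent part through two loops for any renormalizable theory with one gauge coupling. The one loop term is the known spin term. The two loop term is independent of the Yukawa and quartic couplings and is given by a contraction of the supertrace of four gauge generators. It follows that at two loops the NSVZ relation extends to every such theory, with this supertrace as the only additional term, and that the complete two loop beta function is determined by one loop quantities.
\end{abstract}
\maketitle

A rescaling of the fields of a gauge theory is anomalous. If every field of an $SU(N)$ theory with $N_f$ Dirac flavors is multiplied by $1+\alpha$, the effect at one loop is that of the term:
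\begin{eqnarray}
\Delta{\cal L}=\alpha\,\frac{4N-2N_f}{32\pi^2}F^A_{\mu\nu}F^{A\mu\nu},
\label{oneloop}
\end{eqnarray}
where the coupling is absorbed in the gauge field. In \cite{Jora} this coefficient was identified with the spin part of the one loop effective action, and the higher orders were left open.

In supersymmetric theories the rescaling anomaly is exact and leads to the NSVZ beta function \cite{NSVZ,SV,AHM}. Without supersymmetry the Jacobian is power divergent and depends on the regulator \cite{AHM}, and only partial results exist at two loops. Spinor and scalar QED were related in a self-dual background in \cite{DGS}, and the instanton measure was studied in \cite{MRS}. A rescaling Jacobian was used at large $N$ in \cite{Bochicchio}, and a formula of NSVZ type was conjectured for QCD in \cite{RS}. Closest to the present work, Costello \cite{Costello} found that the quartic trace which obstructs the twistor formulation of self-dual Yang-Mills theory makes its $\theta$ angle run at two loops, in the cases where this trace is the square of a quadratic one. Bittleston and Costello \cite{BC} observed that this running differs from the two loop beta function. They attributed the difference to the rescaling Jacobian without computing it, and noted that Yukawa couplings are hard to include.

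Here we give a definition of the anomaly that needs no regulated Jacobian, derive two exact equations for it, and solve them through two loops for arbitrary matter content and couplings. The results are Eq.~(\ref{main}) for the anomaly and Eq.~(\ref{nsvz}) for its relation to the beta function. The two loop term is obtained in two independent ways, one of which uses no two loop input. We borrow from \cite{SV} the idea that the higher orders reside in matrix elements of $F^2$, from \cite{JO} the use of space-time dependent couplings, and from \cite{CHW,BCDE} the computation of logarithms by unitarity.

Consider a massless theory without gauge anomalies, with gauge group simple or $U(1)$, Weyl fermions $\psi$ and real scalars $\phi^a$:
\begin{eqnarray}
{\cal L}&=&-\frac{t_+F_+^2+t_-F_-^2}{32\pi^2}+i\bar\psi\bar\sigma^\mu D_\mu\psi+\frac12(D\phi)^2
\nonumber\\
&&-\frac12\left(\phi^a\psi^TY^a\psi+{\rm h.c.}\right)-\frac{\lambda_{abcd}}{4!}\phi^a\phi^b\phi^c\phi^d .
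\label{lag}
\end{eqnarray}
Here $F_\pm$ are the two chiral parts of the field strength, $t_\pm=t\pm i\theta$ and $t=8\pi^2/g^2$. We label helicities so that $F_-$ and $\psi$, which carry the same kind of spinor index, create particles of negative helicity.

Let $r$ be the dimension of the group, $C_A$ the adjoint Casimir, and $C_F$, $C_S$ the Casimir matrices of the fermions and scalars. We use the notation:
\begin{eqnarray}
&&a=\frac{g^2}{16\pi^2},\qquad T(\omega)=\frac{{\rm tr}(C_F\omega)}{r},
\nonumber\\
&&T_{F,S}=\frac{{\rm tr}\,C_{F,S}}{r},\qquad K_{F,S}=\frac{{\rm tr}\,C_{F,S}^2}{r},
\end{eqnarray}
and write the beta function as:
\begin{eqnarray}
\mu\frac{dt}{d\mu}=b=b_0+ab_1+y+\dots,
\label{bdef}
\end{eqnarray}
where $b_0=\frac{11}{3}C_A-\frac23T_F-\frac16T_S$ and $y$ is bilinear in $Y$ and $Y^\dagger$. The quartic coupling first enters at three loops. Note that $\mu\,da/d\mu=-2a^2b$, and that $\partial/\partial t_\pm=-a^2\partial/\partial a$ in perturbation theory. We work in the $\overline{\rm MS}$ scheme, with chiral currents normalized so that the Adler-Bardeen theorem \cite{AB} holds.

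We first have to say what the anomaly is. Split the gauge field into a background with $F_-=0$ and a fluctuation $Q$. Since $F_+^2-F_-^2$ is a total derivative, the gauge action is a topological term proportional to $t_+$ plus a term proportional to $(t_++t_-)\int F_-^2$, which starts at second order in $Q$. Changing $t_-$ at fixed $t_+$ therefore changes the normalization of the action of $Q$. In the Gaussian approximation it is just a rescaling of $Q$, and it would have no effect if the measure were invariant. We take the response of the background to this change as the definition of the anomaly.

The simplest such background consists of two on-shell gluons of positive helicity and invariant mass squared $s$. For a renormalized gauge invariant scalar operator $O$ of dimension four we set:
\begin{eqnarray}
{\cal A}[O]=\frac{\langle g^+g^+|O|0\rangle}{\langle g^+g^+|O_+|0\rangle},\qquad O_\pm=\frac{\partial{\cal L}}{\partial t_\pm}.
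\label{def}
\end{eqnarray}
For these gluons, adding $\epsilon(x)O$ to the Lagrangian is equivalent to the shift $\delta t_+=\epsilon{\cal A}[O]$. The infrared divergences form a factor that does not depend on the operator \cite{IR}. Hence ${\cal A}[O]$ is a finite function of the couplings and of $L=\ln(-s/\mu^2)$. The anomaly of the gauge field is ${\cal A}\equiv{\cal A}[O_-]$, which vanishes at tree level.

The anomalies of the matter fields reduce to the same function. Let $\omega(x)$ be a matrix that commutes with the gauge group. Denote by $\delta_\omega{\cal L}$ the variation under $\psi\to(1+\omega)\psi$, and by $\bar\delta_\omega{\cal L}$ the one under $\bar\psi\to\bar\psi(1+\omega)$. Their sum has unit Jacobian in dimensional regularization, as does any linear transformation of the scalars. Their difference is a chiral transformation, whose Jacobian shifts $t_\mp$ by $\pm2T(\omega)$. The sign follows from an instanton with $F_+=0$ and weight $e^{-kt_-}$, in which the zero modes of $\psi$ give the Jacobian $e^{-2kT(\omega)}$. Between on-shell states we then have:
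\begin{eqnarray}
\delta_\omega{\cal L}=T(\omega)(O_+-O_-).
\label{ward}
\end{eqnarray}
Thus the anomaly is $T(\omega)(1-{\cal A})$ for the fermions and zero for the scalars.

To find ${\cal A}$ at one loop we introduce $O_t=O_++O_-$ and $O_\theta=i(O_+-O_-)$. The ratio of their two gluon form factors, normalized to one at tree level, is:
\begin{eqnarray}
R=\frac{1+{\cal A}}{1-{\cal A}}.
\label{R}
\end{eqnarray}
Both form factors are known from scalar and pseudoscalar Higgs production \cite{Higgs,Ahmed}. With the Wilson coefficients removed, the one loop form factor of $O_\theta$ is $1+4C_Aa$ times that of $O_t$. Matter loops occur at this order only on the external legs and cancel in the ratio. Therefore ${\cal A}=-2C_Aa$ at one loop.

At fixed $t_+$ one has $\delta\ln g^2=-a\,\delta t_-$. If $Z$ is the matrix that multiplies the fermion kinetic term, the one loop anomalies are then the variations of:
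\begin{eqnarray}
\hat t-t=2C_A\ln g^2+T(\ln Z).
\label{that}
\end{eqnarray}
Multiplying both $1/g^2$ and $Z$ by $e^{2\alpha}$ changes this by $-\alpha(4C_A-2T_F)$, which is exactly Eq.~(\ref{oneloop}). So our definition extends the one loop result of \cite{Jora}. The numbers $4C_A$ and $2T_F$ also count the zero modes of an instanton \cite{tHooft} (see \cite{Unsal} for a recent application).

Next we derive the first exact equation. On shell, the scalar operators of dimension four are spanned by $O_\pm$, by the derivatives $O_Y$, $O_{\bar Y}$, $O_\lambda$ of ${\cal L}$ with respect to the other couplings, and by $O_\Box=\partial^2(\phi\phi)$. Divergences of flavor currents are combinations of these, by Eq.~(\ref{ward}) and its scalar counterpart. We write $\mu\,dO_I/d\mu=-\Gamma_I^JO_J$. Equivalently, local sources for the $O_I$ run as $\mu\,d\epsilon^J/d\mu=\epsilon^I\Gamma_I^J$. The matrix $\Gamma_I^J$ is $\partial_I\beta^J$ plus the contribution of counterterms with derivatives of the sources \cite{JO}. With ${\cal A}_I={\cal A}[O_I]$ and ${\cal A}_+=1$, Eq.~(\ref{def}) gives:
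\begin{eqnarray}
\mu\frac{d{\cal A}_I}{d\mu}=-\Gamma_I^J{\cal A}_J+{\cal A}_I\,\Gamma_+^J{\cal A}_J .
\label{rg}
\end{eqnarray}

Count $g$ and $Y$ as of order $h$, and $\lambda$ as of order $h^2$. Then ${\cal A}=O(h^2)$. The Yukawa operators need two loops to produce two gluons, so ${\cal A}_Y$ and ${\cal A}_{\bar Y}$ are $O(h)$. The ratios ${\cal A}_\lambda$ and ${\cal A}_\Box$ are at most $O(1)$. The entries $\Gamma_I^J$ that we need are at most of the orders:
\begin{eqnarray}
\begin{array}{c|cccc}
 &\ J=\pm\ &\ Y,\bar Y\ &\ \lambda\ &\ \Box\ \\ \hline
I=\pm & h^4 & h^5 & h^6 & h^6\\
I=Y & h & h^2 & h^3 & h^3
\end{array}
\label{orders}
\end{eqnarray}
The first three columns follow from counting loops. The last one states that the mixing with $O_\Box$ vanishes at one loop, which we now check.

For $O_-$ this mixing is the logarithm in $\langle\phi\phi|O_-|0\rangle$. Its only cut contains the tree amplitude $g^-g^-\to\phi\phi$, which is zero. The same holds for $O_+$. For $O_Y$, the fermion loop depends only on ${\sf M}=Y^a(x)\phi^a$, so its quadratic divergent part is proportional to ${\rm tr}(D{\sf M}^\dagger D{\sf M})$. The variation with respect to $Y$ is $-{\rm tr}(D^2{\sf M}^\dagger\,\delta Y^a)\phi^a$. It is removed by a linear transformation of the scalars and leaves no $O_\Box$.

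With Eq.~(\ref{orders}) the exact equation reduces to:
\begin{eqnarray}
&&\mu\frac{d{\cal A}}{d\mu}=-\Gamma_-^++O(h^6),
\nonumber\\
&&\mu\frac{d{\cal A}_Y}{d\mu}=-\Gamma_Y^++O(h^3).
\label{rg2}
\end{eqnarray}
The two loop terms are thus linear in $L$:
\begin{eqnarray}
&&{\cal A}=-2C_Aa+a^2(cL+c'),
\nonumber\\
&&{\cal A}_Y=c_YL+c'_Y .
\label{ansatz}
\end{eqnarray}
A change of scheme acts on $t$ as $t\to t+k_0+k_1a+k_2(Y,Y^\dagger)+\dots$, with $k_2$ bilinear. It shifts $c'$ and $c'_Y$, which can be set to zero in this way. It leaves $-2C_A$, $c$ and $c_Y$ unchanged, so these are the whole scheme independent content of Eq.~(\ref{ansatz}).

We now evaluate the right hand sides of Eq.~(\ref{rg2}). At order $a^2$, CP forbids mixing between $O_t$ and $O_\theta$. Hence $\Gamma_-^+=\frac12(\Gamma_t-\Gamma_\theta)$, where the diagonal entries are:
\begin{eqnarray}
\Gamma_t=\frac{\partial b}{\partial t}=-2a^2b_1,\qquad \Gamma_\theta=12a^2K_F .
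\label{gammas}
\end{eqnarray}
In QCD the second entry is the anomalous dimension of the singlet axial current, $\mu\,dJ_5/d\mu=-12C_FN_fa^2J_5$ \cite{Larin}. It arises from the one loop mixing of $O_\theta$ with $\partial_\mu(\bar\psi\bar\sigma^\mu C_F\psi)$, followed by the chiral anomaly. The same graphs occur in any theory, with $C_FN_f$ replaced by $T(C_F)=K_F$.

For $\Gamma_Y^+$ we need the one loop fermion self-energy with $x$ dependent $Y$. The graph depends only on $Y^a(x)\psi$ and its conjugate, so it makes the Lagrangian run by:
\begin{eqnarray}
\mu\frac{d{\cal L}}{d\mu}=-\frac{1}{16\pi^2}(Y^a\psi)^\dagger\,i\bar\sigma^\mu D_\mu(Y^a\psi).
\end{eqnarray}
The coefficient is fixed by the anomalous dimension for constant couplings, $\gamma_Y=Y^{a\dagger}Y^a/32\pi^2$ \cite{MV}. The variation with respect to $Y$ at fixed $Y^\dagger$ is the kinetic part of $\delta_\omega{\cal L}$ with $\omega=-2\delta\gamma_Y$. By Eq.~(\ref{ward}) it contributes $-2T(\delta\gamma_Y)$ to the running of $t_+$. The angle $\theta$ does not run at this order, because there is no CP odd invariant bilinear in $Y$ and $Y^\dagger$. Therefore $\Gamma_Y^+=\partial_Y[y-2T(\gamma_Y)]$.

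Inserting Eq.~(\ref{ansatz}) into Eq.~(\ref{rg2}), with $\mu\,dL/d\mu=-2$, we obtain:
\begin{eqnarray}
&&2c=4C_Ab_0-6K_F-b_1,
\nonumber\\
&&2c_Y=\frac{\partial}{\partial Y}\left[y-2T(\gamma_Y)\right].
\label{link}
\end{eqnarray}

We will first compute $c$ and $c_Y$ without using $b_1$ or $y$. Unitarity and CPT imply that a form factor at $s+i0$ is the $S$ matrix acting on the form factors at $s-i0$ \cite{CHW}. Apply this to $\tilde O=O-{\cal A}[O](s-i0)\,O_+$, whose $g^+g^+$ form factor vanishes at $s-i0$. The elastic channel drops out, and we get the second exact equation:
\begin{eqnarray}
{\rm Disc}\,{\cal A}[O]&=&i\sum_{X\neq g^+g^+}\int d\Phi_X\,M(X\to g^+g^+)
\nonumber\\
&&\times\frac{\langle X|\tilde O|0\rangle_{s-i0}}{\langle g^+g^+|O_+|0\rangle_{s+i0}} .
\label{unit}
\end{eqnarray}
Here ${\rm Disc}$ is the value at $s+i0$ minus the value at $s-i0$, so that ${\rm Disc}\,L=-2\pi i$. As in \cite{CHW,BCDE}, we evaluate the leading cut with four dimensional states.

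At two loops $X$ has two or three particles. A tree amplitude with $n=4$ or $5$ outgoing particles, at least two of them gluons, vanishes unless the sum of the helicities is at most $n-4$ in absolute value \cite{CS}. For $X\to g^+g^+$ this sum is $2-\eta_X$, where $\eta_X$ is the total helicity of $X$. All tree amplitudes with two particles in $X\neq g^+g^+$ therefore vanish. The sum in Eq.~(\ref{unit}) then starts at two loops for any operator, and we may replace $\tilde O$ by $O$ for $O=O_-$ and $O=O_Y$.

A three particle state needs $\eta_X\geq1$. At tree level $O_Y$ creates only $\phi\psi\psi$, with $\eta_X=-1$. When $F_-^2$ creates three particles, one factor creates a single gluon of negative helicity and the other creates a pair. This pair cannot be $g^+g^+$, whose classical field has $F_-=0$. If it is a matter pair it comes from the gauge current and has zero helicity. Again $\eta_X\leq-1$, so all three particle cuts vanish. Since $O_Y$ has no two particle form factor at tree level, we find $c_Y=0$.

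For $O_-$ a single term remains: the tree form factor for $X=g^-g^-$ times the one loop amplitude with four outgoing gluons of positive helicity. That amplitude is finite and is the same for every helicity state in the loop, up to a sign for fermions \cite{allplus}:
\begin{eqnarray}
&&M=-8\pi^2a^2\,d^{ABCD}\,\frac{f_{12}f_{34}}{s^2},
\nonumber\\
&&d^{ABCD}={\rm Str}\,T^{(A}T^BT^CT^{D)},
\nonumber\\
&&{\rm Str}=2\,{\rm tr}_{\rm adj}-2\,{\rm tr}_F+{\rm tr}_S .
\label{allplus}
\end{eqnarray}
The symmetrization has unit weight. The factor $f_{ij}\delta^{AB}$ is the tree matrix element of the canonically normalized $F_+^2$ for gluons $i$ and $j$, and $|f_{ij}|=2|s_{ij}|$.

In this form the amplitude does not depend on phase conventions, and its sign and size can be checked as follows. The factor $f_{12}f_{34}/s^2$ is symmetric in the four legs. For a complex scalar of unit charge and mass $m$ it is multiplied by $\kappa\sum(m^4I-\frac16)$ \cite{allplus}, where $\kappa$ is a constant, the sum is over the three orderings of the box, and:
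\begin{eqnarray}
I=\int\frac{d^4x\;\delta(1-\sum x_i)}{(m^2-s_{12}x_1x_3-s_{23}x_2x_4)^2}.
\end{eqnarray}
For large $m$ the sum is $(s_{12}^2+s_{23}^2+s_{13}^2)/240m^4$. Matching to the Euler-Heisenberg term $16\pi^2a^2(F_+^2)^2/240m^4$ \cite{Dunne} gives $\kappa=32\pi^2a^2$. At $m=0$ the sum is $-\frac12$, which reproduces Eq.~(\ref{allplus}) with $d=2$.

The form factor contracts the color indices of the two cut gluons. In a representation with Casimir $C$ one has $T^ET^BT^E=(C-\frac12C_A)T^B$. The contracted generators are adjacent in four of the six cyclic orderings, so $d^{ABEE}={\cal D}\,\delta^{AB}$ with:
\begin{eqnarray}
{\cal D}&=&\frac1r\,{\rm Str}\left[C\left(C-\frac{C_A}{6}\right)\right]
\nonumber\\
&=&\frac53C_A^2-2K_F+\frac13C_AT_F+K_S-\frac16C_AT_S .
\label{D}
\end{eqnarray}
Because $F_-^2$ is the conjugate of $F_+^2$, the ratio of form factors in Eq.~(\ref{unit}) is $f_{34}^*/f_{12}$. The integrand is constant, and the phase space of two identical particles is $1/16\pi$. Then:
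\begin{eqnarray}
{\rm Disc}\,{\cal A}=\frac{i}{16\pi}(-8\pi^2a^2{\cal D})\frac{|f_{34}|^2}{s^2}=-2\pi i\,a^2{\cal D},
\end{eqnarray}
that is, $c={\cal D}$.

The second derivation makes no use of four dimensional cuts. The two loop coefficients of the theory (\ref{lag}) are known from Feynman graphs \cite{MV,PGJ}:
\begin{eqnarray}
&&b_1=\frac{34}{3}C_A^2-\frac{10}{3}C_AT_F-\frac13C_AT_S-2K_F-2K_S,
\nonumber\\
&&y=\frac{T(Y^{a\dagger}Y^a)}{16\pi^2}.
\label{known}
\end{eqnarray}
Substituting them in Eq.~(\ref{link}) gives $c_Y=0$, and gives for $c$ the second line of Eq.~(\ref{D}) term by term.

We conclude that through two loops, in every theory (\ref{lag}) and up to constants removable by a change of scheme:
\begin{eqnarray}
{\cal A}=-2C_Aa+a^2{\cal D}\ln\frac{-s}{\mu^2},\qquad {\cal A}_Y=0 .
\label{main}
\end{eqnarray}
The fermion anomaly is $T(\omega)(1-{\cal A})$. In the two loop term the spin of a field enters only through its number of states and its statistics. This term has a discontinuity in $s$, so no local counterterm can cancel it. The gauge field anomaly is given by the spin term alone through two loops if and only if ${\cal D}=0$.

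Read in the other direction, Eq.~(\ref{link}) and the unitarity computation determine the beta function. Define:
\begin{eqnarray}
\gamma=\frac{1}{16\pi^2}\left(\frac12Y^{a\dagger}Y^a-3g^2C_F\right).
\end{eqnarray}
This is the gauge independent matrix that acts on each fermion leg in the one loop running of a Yukawa coupling or of a mass \cite{MV}. Then, through two loops:
\begin{eqnarray}
\beta(g)=-\frac{g^3}{16\pi^2}\,\frac{b_0+2T(\gamma)-2a{\cal D}}{1-4C_Aa}.
\label{nsvz}
\end{eqnarray}
Equivalently, if $Z$ runs with the anomalous dimension $\gamma$, so that $\mu\,dT(\ln Z)/d\mu=-2T(\gamma)$, the coupling of Eq.~(\ref{that}) obeys:
\begin{eqnarray}
\mu\frac{d\hat t}{d\mu}=b_0-{\cal D}\,\frac{g^2}{8\pi^2}.
\label{hol}
\end{eqnarray}
The anomalous dimensions of the scalars do not appear.

For theories without scalars the relation can be written to all orders. Only $O_t$ and $O_\theta$ are present, and CP keeps them from mixing. Eq.~(\ref{rg}) becomes $(b\,\partial_t-2\partial_L)\ln R=\Gamma_\theta-\partial_tb$, or $\partial_t(bR)=\Gamma_\theta R+2\partial_LR$. Integrating from $a=0$ at $L=0$ gives:
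\begin{eqnarray}
b=\frac1R\left[b_0-\int_0^a\frac{da'}{2a'^2}\left(\Gamma_\theta R+2\partial_LR\right)\right].
\label{exact}
\end{eqnarray}
The anomaly $R$ is the exact form of the denominator of Eq.~(\ref{nsvz}), and the two terms of the integral are the exact forms of $2T(\gamma)$ and $-2a{\cal D}$. The same equation fixes the highest logarithm $a^\ell L^{\ell-1}$ at every loop order $\ell$. These terms satisfy $(b_0a^2\partial_a+\partial_L){\cal A}=({\cal D}-2C_Ab_0)a^2$, so their sum is:
\begin{eqnarray}
{\cal A}=-2C_Aa+\frac{{\cal D}\,a^2L}{1+b_0aL}.
\end{eqnarray}

Let us compare with the supersymmetric result. There ${\rm Str}$ vanishes on each multiplet and ${\cal D}=0$. The gaugino has $Z=1/g^2$, which reduces the first term of Eq.~(\ref{that}) to $C_A\ln g^2$, as in \cite{AHM}. Its Yukawa couplings give $\gamma=-ab_0$ for the gaugino, while for the matter fermions $\gamma$ is the anomalous dimension $\gamma_\Phi$ of the chiral superfield. The two loop term of $b$ in Eq.~(\ref{nsvz}) becomes $2C_Aab_0+2T(\gamma_\Phi)$, which is the NSVZ value.

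Supersymmetry is not necessary for ${\cal D}$ to vanish. In $SU(N)$ with $N_f$ flavors:
\begin{eqnarray}
{\cal D}=\frac53N^2-N_f\,\frac{2N^2-3}{3N}.
\end{eqnarray}
A zero requires $2N_f=5N+15N/(2N^2-3)$. The last fraction is less than one for $N\geq8$, and among the smaller values it is an integer only for $N=2$ and $3$. The solutions are $(N,N_f)=(2,8)$ and $(3,9)$, both known to be free of the twistor anomaly \cite{Costello2}. For the second one the rescaling anomalies alone give $b_1=60-72=-12$, equal to the standard $102-\frac{38}{3}N_f$. In pure Yang-Mills theory Eq.~(\ref{nsvz}) reads $\frac{34}{3}=\frac{44}{3}-\frac{10}{3}$.

Eq.~(\ref{hol}) also settles the comparison raised in \cite{BC}. That paper assumes $\frac12{\rm Str}\,X^4=\lambda_G^2({\rm tr}_{\rm fund}X^2)^2$ for all $X$ in the Lie algebra. Then $d^{ABCD}$ is $\lambda_G^2/6$ times the sum of the three products of Kronecker symbols, and:
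\begin{eqnarray}
{\cal D}=\frac{\lambda_G^2}{3}+\frac{r\lambda_G^2}{6}.
\end{eqnarray}
The first term gives precisely the running quoted in \cite{BC}. The second does not appear there. It comes from the product in which the two cut gluons are contracted with each other. Both this term and the anomaly (\ref{that}) are needed to recover the beta function.

As a last example consider QED. Each Dirac flavor has $2T(\gamma)=-12a$ and ${\cal D}=-4$. Thus $b_1=(-12+8)N_f$, and:
\begin{eqnarray}
\beta(e)=\frac{N_f}{12\pi^2}e^3+\frac{N_f}{64\pi^4}e^5 .
\end{eqnarray}
In \cite{Jora} the $e^5$ term was obtained from the spin anomaly and the constant $Z_2$. That argument depends on the gauge, since $Z_2$ does, and it would give no $e^5$ term in scalar QED. In Eq.~(\ref{nsvz}) every term is gauge independent, and a charged scalar has ${\cal D}=2$, which gives the correct $b_1=-4$. The two contributions $-2{\cal D}=8$ and $-4$ agree with the strong field coefficients found for spinor and scalar QED in \cite{DGS}.

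We have shown that the rescaling anomaly of a general gauge theory is the spin term at one loop and the supertrace ${\cal D}$ at two loops, and that the two together account for the whole two loop beta function. The coefficients (\ref{known}) have long been known, and for QCD the value of $c$ is implicit in the published form factors \cite{Ahmed}. To our knowledge the general result (\ref{main}), the relation (\ref{nsvz}) and their derivation from one loop quantities are new. We have not evaluated the single logarithm at three loops, where states with four particles enter Eq.~(\ref{unit}) and the helicity rule no longer removes them.

\end{document}
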